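\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Smoothing and Dispersive Estimates in Measurable Media:\\ Which 1D Equations Need No Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $i\rho(x)\partial_tu=\omega(D)u$ on the line, where $\omega$ is even or odd and homogeneous of degree $\beta>1$, and $\rho$ is merely measurable between two positive constants. Sharp local smoothing holds for every such $\rho$ if and only if $\omega$ is odd. Strichartz estimates hold for every $\rho$ uniformly close to a constant if and only if $\omega$ is odd and $\beta\ge2$, so that Benjamin--Ono is the endpoint. They hold for every $\rho$ if and only if $\omega(D)$ is a differential operator of odd order. In the last two cases we also obtain the free $L^1\to L^\infty$ decay and maximal function estimates, globally in time. We give an application to the quintic Benjamin--Ono equation, and we answer a question of Burq and Planchon on Schr\"odinger equations with coefficients in $W^{s,1/s}$.
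\end{abstract}

\section*{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
i\rho(x)\partial_tu=\omega(D)u,\qquad u_{|t=0}=f,\qquad D=-i\partial_x,\quad x\in\R .
\end{equation}
The function $\rho$ is measurable and lies between two positive constants. We assume no regularity and no behaviour at infinity, so periodic and random media are allowed. The symbol is either \emph{even}, $\omega(\xi)=|\xi|^\beta$, or \emph{odd}, $\omega(\xi)=\xi|\xi|^{\beta-1}$, with $\beta>1$. The odd symbols of degrees $2$ and $3$ give the linear Benjamin--Ono and Airy equations. For $\rho=1$, all these equations satisfy smoothing, Strichartz and maximal function estimates \cite{KPV91}, and parity plays no role. We ask which estimates survive in a rough medium.

For $\omega=\xi^2$, the function $v=\partial_xu$ solves $i\partial_tv+\partial_x(a\partial_xv)=0$ with $a=1/\rho$. Banica \cite{Ba} obtained dispersion when $a$ is a step function with finitely many jumps. Burq and Planchon \cite{BP} proved global smoothing, Strichartz and maximal function estimates for $a\in\mathrm{BV}$ and applied them to a generalized Benjamin--Ono equation; see \cite{BIZ,FS} for later developments. The counterexamples of \cite{CZ,BP} show that little can be hoped for below BV. Burq and Planchon asked whether some estimate might persist in the scale invariant spaces $W^{s,1/s}$, and they suggested looking at other one-dimensional models. For odd order equations, the classical variable coefficient theory \cite{CKS} uses several derivatives of the coefficients. Spectral results for periodic third order operators can be found in \cite{BK}.

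We show that the need for regularity depends on the symbol, and we determine exactly when it disappears.
\begin{enumerate}
\item Local smoothing holds for every $\rho$ if and only if $\omega$ is odd.
\item Strichartz estimates hold for every $\rho$ in some $L^\infty$ neighbourhood of $1$ if and only if $\omega$ is odd and $\beta\geq2$.
\item Strichartz estimates hold for every $\rho$ if and only if $\omega(\xi)=\xi^n$ with $n$ odd.
\end{enumerate}
For instance, the linear Benjamin--Ono flow decays like $|t|^{-1/2}$ in every measurable medium of low contrast. This decay fails in some smooth periodic media of high contrast, where smoothing nevertheless holds.

Let us explain the mechanism. For an even symbol, the wave numbers $\pm\xi$ have the same time frequency, and the medium reflects one into the other. The BV norm controls the sum of these reflections. For an odd symbol, each time frequency has a single wave number and there is no reflected wave. This is enough for smoothing. Dispersion requires more: the phase gained between two points must be a strictly concave function of the time frequency. At low contrast we prove this by perturbation, although the perturbation does not decay. For Benjamin--Ono the second derivative of the phase is given by a singular integral, namely Calder\'on's second commutator. At high contrast, resonant cavities may destroy concavity. For differential equations this never happens. Up to a harmless term, the phase is then $2\sum\arctan(\tau/s_j)$, where the $-s_j$ are the zeros of a minor of the transfer matrix, and these zeros are real and negative.

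The paper is organized as follows.
\begin{itemize}
\item Section \ref{s1} proves smoothing for odd symbols, through a uniform resolvent estimate.
\item Section \ref{s2} proves the dispersive, Strichartz and maximal function estimates.
\item Section \ref{s3} applies them to small solutions of quintic Benjamin--Ono and KdV equations.
\item Appendix \ref{aA} constructs the periodic media which give the three ``only if'' statements.
\item Appendix \ref{aB} answers the question of \cite{BP} on $W^{s,1/s}$, in the negative.
\end{itemize}

We end with some notation. The operator $\cL=\rho^{-1}\omega(D)$, with domain $H^\beta$, is self-adjoint and injective on $L^2(\rho\,dx)$. We set
$$S_\rho(t)=e^{-it\cL},\qquad \Lambda=|\cL|^{1/\beta},\qquad \sigma=\tfrac{\beta-1}2 .$$
Since $\|\cL f\|_2\simeq\|f\|_{\dot H^\beta}$, interpolation gives
\begin{equation}\label{sob}
\|\Lambda^sf\|_2\simeq\|f\|_{\dot H^s},\qquad 0\le s\le\beta .
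\end{equation}
Estimates involving powers of $\Lambda$ are proved for data with compact spectral support in $\R\setminus\{0\}$ and extended by density. The bracket $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(dx)$.

\section{Local smoothing}\label{s1}

\begin{definition}
Let $\kappa>1$. A measurable function $\rho$ is $\kappa$-admissible if $\kappa^{-1}\le\rho\le\kappa$ almost everywhere.
\end{definition}

In Sections \ref{s1}--\ref{s3}, constants depend only on $\beta$, $\kappa$ and the exponents involved. The admissible class is invariant under translations and dilations, which we use freely.

\begin{theorem}\label{t1}
Let $\omega$ be odd, $\beta>1$, and let $\rho$ be $\kappa$-admissible. Let $A=|D|^a$ with $0\le a\le\beta-1$. If $\beta\ge2$, we also allow $A=D$, $a=1$. Then $\cL$ has purely absolutely continuous spectrum and
\begin{equation}\label{smooth}
\|A\Lambda^{\sigma-a}S_\rho(t)f\|_{L^\infty_xL^2_t}\lesssim\|f\|_2 .
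\end{equation}
If $i\rho\partial_tu-\omega(D)u=F$ with zero Cauchy data, then
\begin{equation}\label{inh}
\||D|^{\beta-1}u\|_{L^\infty_xL^2_t}\lesssim\|F\|_{L^1_xL^2_t}.
\end{equation}
\end{theorem}

The choice $A=|D|^\sigma$ gives the usual sharp gain of $\sigma$ derivatives. As in \cite{BP}, we deduce the theorem from an $L^1\to L^\infty$ resolvent bound. For $z\notin\R$, let
$$G(z)=(\omega(D)-z\rho)^{-1}=(\cL-z)^{-1}\rho^{-1},\qquad G_0(z)=(\omega(D)-i|z|)^{-1}.$$

\begin{proposition}\label{p1}
If $A,B$ are multipliers as in Theorem \ref{t1}, of degrees $a,b$, then
$$\|A(G(z)-G_0(z))B\|_{L^1\to L^\infty}\lesssim|z|^{\frac{a+b+1}\beta-1}.$$
\end{proposition}

\begin{proof}
By scaling, it suffices to treat one value $|z|=R$, which we shall choose large. Fix a real $\chi\in C_0^\infty$ equal to $1$ on $[-1,1]$, and set
$$\|v\|_{(s)}=\sup_y\|\chi(\cdot-y)v\|_{H^s},\qquad \|g\|_*=\sum_{j\in\Z}\|g\|_{L^2(j,j+1)},\qquad \psi(x)=\int_{-\infty}^x\chi^2 .$$
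We start from the commutator inequality of Kato \cite{Ka} and Ginibre--Velo \cite{GV}, in the form
\begin{equation}\label{kato}
\langle i[\omega(D),\psi]v,v\rangle\ge\beta\|\chi v\|_{H^\sigma}^2-C\|v\|_{(\sigma')}^2,\qquad \sigma'=\max(0,\sigma-\tfrac12).
\end{equation}
To check it, split the convolution kernel of $\omega(D)$ by a smooth cutoff equal to $1$ near the origin. The compactly supported part has a classical symbol, equal to $\omega$ at infinity up to a rapidly decreasing term. Its contribution is $\beta\chi\langle D\rangle^{2\sigma}\chi$ plus an operator of order $2\sigma-1$ with compactly supported kernel. The other part is $O(\langle x\rangle^{-1-\beta})$. Since $\beta>1$, it contributes at most
$$C\iint\langle x-y\rangle^{-1-\beta}|\psi(x)-\psi(y)|\,|v(x)v(y)|\,dx\,dy\lesssim\|v\|_{(0)}^2 .$$
The same splitting shows that $\|\omega(D)v\|_{(-\beta)}\lesssim\|v\|_{(0)}$.

Now let $v=G(z)g\in H^\beta$ and $X=\|v\|_{(0)}+\|g\|_*$. Pairing the equation with $v$ gives $|\Im z|\int\rho|v|^2\lesssim X^2$. Hence
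$$\langle i[\omega(D),\psi]v,v\rangle=2\Im z\int\rho\psi|v|^2+2\Im\langle g,\psi v\rangle\lesssim X^2 .$$
By \eqref{kato}, its translates and interpolation, $\|v\|_{(\sigma)}\lesssim X$. The equation also gives $\|\rho v\|_{(-\beta)}\lesssim X/R$. These constants do not depend on $R$. For $w=\chi(\cdot-y)v$ we obtain
$$\|w\|_2^2\lesssim\langle\rho w,w\rangle\le\|\rho w\|_{H^{-\beta}}^{\sigma/\beta}\|\rho w\|_2^{1-\sigma/\beta}\|w\|_{H^\sigma}\lesssim R^{-\sigma/\beta}X^2 .$$
Taking the supremum in $y$ and fixing $R$ large, we conclude that $\|G(z)g\|_{(0)}\le\|g\|_*$.

Finally, with $U=z\rho-i|z|$,
$$G-G_0=G_0UG_0+G_0UGUG_0 .$$
The symbols of $AG_0$ and $G_0B$ have order at most $-1$. Their kernels are therefore in $L^2$, and they are $O(|x|^{-1-\eta})$ at infinity for some $\eta>0$. Thus $\|G_0Bg\|_*\lesssim\|g\|_1$ and $\|AG_0v\|_\infty\lesssim\|v\|_{(0)}$, which ends the proof.
\end{proof}

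\begin{proof}[Proof of Theorem \ref{t1}]
The symbol $|\xi|^{2a}|z|/(\omega^2+|z|^2)$ of $\Im(AG_0A)$ is integrable. With Proposition \ref{p1} we get, for $g\in C_0^\infty$,
$$|\Im\langle G(z)Ag,Ag\rangle|\lesssim|z|^{-2(\sigma-a)/\beta}\|g\|_1^2 .$$
So the spectral measure of $\rho^{-1}Ag$, which has no atom at $0$, has a density bounded by $C|\tau|^{-2(\sigma-a)/\beta}\|g\|_1^2$. The case $a=0$ proves absolute continuity. The spectral theorem and Plancherel give
$$\|\langle A\Lambda^{\sigma-a}S_\rho(t)f,g\rangle\|_{L^2_t}\lesssim\|f\|_2\|g\|_1,$$
and \eqref{smooth} follows when $g$ tends to a Dirac mass.

The symbol of $|D|^{\beta-1}G_0$ equals $1/\xi$ at infinity up to an integrable term, so its kernel is bounded. Hence $|D|^{\beta-1}G(z)$ is uniformly bounded from $L^1$ to $L^\infty$. For a test function $F$ supported in $t>0$, the transform $\hat u(z)=\int_0^\infty e^{izt}u\,dt$ satisfies $\hat u(z)=-G(z)\hat F(z)$ when $\Im z>0$. We take $L^2$ norms on the line $\Im z=\eta$, use Minkowski and Plancherel, and let $\eta\to0$. Negative times are symmetric, and \eqref{inh} follows by density.
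\end{proof}

\section{Dispersive, Strichartz and maximal function estimates}\label{s2}

\begin{theorem}\label{t2}
Let $\omega$ be odd and $\beta\ge2$. There is $\kappa_0(\beta)>1$ with the following property. Let $\rho$ be $\kappa$-admissible, and assume that
\begin{itemize}
\item either $\beta$ is an odd integer and $\kappa$ is arbitrary,
\item or $\kappa\le\kappa_0(\beta)$.
\end{itemize}
Then, for $4\le p<\infty$ and $\frac2p+\frac1q=\frac12$,
\begin{align}
\|S_\rho(t)f\|_\infty&\lesssim|t|^{-1/\beta}\|f\|_1,\label{disp}\\
\|\Lambda^{(\beta-2)/p}S_\rho(t)f\|_{L^p_tL^q_x}&\lesssim\|f\|_2,\label{str}\\
\|S_\rho(t)f\|_{L^p_xL^\infty_t}&\lesssim\|f\|_{\dot H^{1/2-1/p}}.\label{max}
\end{align}
\end{theorem}

The theorem rests on the following description of the spectral measure. Let $I=[\frac12,2]$ and $r=|x-y|$.

\begin{proposition}\label{p2}
Under the assumptions of Theorem \ref{t2}, suppose that $\rho-1$ has compact support. For $\chi\in C_0^\infty(I)$, the operator $\chi(\cL)\rho^{-1}$ has kernel
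$$\int_I\chi(\tau)\,b_{x,y}(\tau)\,e^{i\Phi_{x,y}(\tau)}\,d\tau ,$$
where $\|b_{x,y}\|_{C^{3/4}(I)}\lesssim1$ and $\Phi_{x,y}\in C^2(I)$ is real. For some $r_0$, we have $\Phi_{x,y}=0$ if $r<r_0$, and $|\Phi_{x,y}'|\simeq|\Phi_{x,y}''|\simeq r$ if $r\ge r_0$. All constants depend only on $\beta$ and $\kappa$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $\chi$. Let $\mathcal K$ be the kernel of $\chi(\cL)S_\rho(t)\rho^{-1}$, and let $\mu=1+|t|+r$. We claim that
\begin{equation}\label{ker}
|\mathcal K|\lesssim\mu^{-3/4}+\mu^{-1/2}\,\mathbf 1_{r/C\le|t|\le Cr}.
\end{equation}
Suppose first that $\rho-1$ has compact support. By Bernstein's theorem, the Fourier transform of $\chi b$ is bounded in $L^1$. For $r\ge r_0$, van der Corput's lemma, which is uniform under linear changes of the phase, then gives $|\mathcal K|\lesssim r^{-1/2}$. If $r<r_0$ or $|t|\notin[r/C,Cr]$, we may assume that $\mu$ is large. Then $\Phi'-t$ is monotone and $|\Phi'-t|\gtrsim\mu$. Mollifying $\chi b$ at scale $1/\mu$ costs $O(\mu^{-3/4})$, and one integration by parts bounds the rest by $C\mu^{-1}\mu^{1/4}$.

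For general $\rho$, let $\rho_j=\rho$ on $[-j,j]$ and $\rho_j=1$ elsewhere. Then $G_j-G=zG_j(\rho_j-\rho)G$ tends to $0$ strongly. So $\rho_j^{1/2}\cL_j\rho_j^{-1/2}$ converges to $\rho^{1/2}\cL\rho^{-1/2}$ in the strong resolvent sense, and \eqref{ker} passes to the limit.

Complex conjugation changes $\cL$ into $-\cL$, which takes care of the negative spectrum. After rescaling, the kernel of any finite sum of dyadic pieces of $\Lambda^\gamma S_\rho(t)\rho^{-1}$ is bounded by
$$C\sum_{N\in2^{\Z/\beta}}\frac{N^{1+\gamma}}{(1+N^\beta|t|+Nr)^{3/4}}+C\sup_{N>0}\frac{N^{1+\gamma}}{(1+N^\beta|t|+Nr)^{1/2}},$$
because $N^\beta|t|\simeq Nr$ for boundedly many $N$. This is $O(|t|^{-(1+\gamma)/\beta})$ if $0<1+\gamma\le\beta/2$, and $O(r^{-1-\gamma})$ if $0<1+\gamma\le1/2$.

The choice $\gamma=0$ gives \eqref{disp}. For $\gamma=\beta/2-1$, the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality in $t$ give \eqref{str} with $p=4$. The other pairs follow by complex interpolation with the $L^2$ bound, since imaginary powers of $\Lambda$ are unitary. For $\gamma=2/p-1$, the same argument in $x$, together with \eqref{sob}, gives \eqref{max}.
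\end{proof}

\subsection{Proof of Proposition \ref{p2} for odd integer orders}

Let $\beta=n=2m+1$. The equation $\cL u=zu$ reads
$$u^{(n)}=\lambda\rho u,\qquad\lambda=(-1)^{m-1}w,\quad w=-iz .$$
We take $w\in\Omega=\C\setminus(-\infty,0]$. Write $v=(v_0,\dots,v_{n-1})=(u,\dots,u^{(n-1)})$, and let $T(y,x)$ be the matrix which maps $v(x)$ to $v(y)$. It is entire in $w$ and has determinant $1$. We split $\C^n=P\oplus Q$, where $P$ is spanned by $e_0,\dots,e_{m-1}$ and $Q$ by $e_m,\dots,e_{2m}$.

\medskip\noindent\emph{Step 1: invariant cones.}
If no component of $v$ vanishes, we set $v_n=\lambda v_0$ and
$$\ell(v,w)=\sum_{j=0}^{n-1}|\operatorname{Arg}(v_{j+1}/v_j)|,\qquad\operatorname{Arg}\in(-\pi,\pi].$$
This continuous function is a complex version of the count of sign changes used for cyclic systems in \cite{MS}. Let $C_-$ and $C_+$ be the closures in $\C^n\times\Omega$ of $\{\ell<m\pi\}$ and $\{\ell>m\pi\}$. We use the same names for their sections at fixed $w$, which are complex cones.

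\begin{lemma}\label{l1}
We have $P\subset C_-$ and $Q\subset C_+$. For $x<y$,
$$T(y,x)C_-\subset C_-,\qquad T(x,y)C_+\subset C_+,\qquad T(y,x)C_-\cap C_+=\{0\}.$$
\end{lemma}

\begin{proof}
For a generic $v\in P$, replace the zero components by $\e v_{m-1}$, with $\e>0$. At most $m$ angles are then nonzero, and $|\operatorname{Arg}(\lambda v_0/v_{m-1})|<\pi$; for $m=1$ this is because $w\in\Omega$. So $\ell<m\pi$. For a generic $v\in Q$, put $v_j=\e(-1)^{m-j}v_m$ for $j<m$. The first $m$ angles equal $\pi$. The others cannot all vanish, since $\lambda\notin(-1)^m\R_+$. So $\ell>m\pi$.

Consider a solution on an interval where no component vanishes. The derivative $d_j=(\arg v_j)'$ is a positive multiple of $\Im(v_{j+1}/v_j)$. Let $\e_j\in\{0,\pm1\}$ be its sign, with indices modulo $n$. A Lipschitz function has zero derivative almost everywhere on each level set. Hence, almost everywhere,
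\begin{equation}\label{ell}
\ell'=\sum_j\e_j(d_{j+1}-d_j)=\sum_j(\e_{j-1}d_j-|d_j|)\le0 .
\end{equation}
The data for which some component vanishes somewhere in $[x,y]$ form a null set: they lie in finitely many locally Lipschitz images of $[x,y]\times\C^{n-1}$. The two invariance properties follow by density.

Suppose now that a nonzero solution has $v(x)\in C_-$ and $v(y)\in C_+$. Then $v\in C_-\cap C_+$ on $[x,y]$. No component vanishes on a whole interval, as the equation would force $v=0$. So there is a subinterval on which none vanishes, and there $\ell=m\pi$. Equality in \eqref{ell} means that $\e_{j-1}=\e_j$ whenever $\e_j\ne0$, so all the $\e_j$ are equal. Therefore $\arg\lambda\equiv\pm\ell\equiv m\pi$ modulo $2\pi$, which contradicts $w\in\Omega$.
\end{proof}

All bounds in Steps 1--3 are locally uniform in $w\in\Omega$. The admissible class is weak-$*$ compact, and by Ascoli's theorem $T(1,0)$ depends continuously on $(\rho,w)$ for this topology. The last assertion of the lemma is therefore uniform:
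\begin{equation}\label{angle}
|T(x+1,x)v_--v_+|\gtrsim|v_-|+|v_+|,\qquad v_\pm\in C_\pm .
\end{equation}
Let $y\ge x+1$, and write $T=T(y,x)$ in blocks. By \eqref{angle}, $T(y,x)P$ is the graph over $P$ of the uniformly bounded matrix $T_{QP}T_{PP}^{-1}$. Likewise, $T(x,y)Q$ is the graph over $Q$ of the uniformly bounded matrix $W(x,y)=-T_{PP}^{-1}T_{PQ}$. Montel's theorem, applied at the point $0$, provides sequences $x_j\to-\infty$ and $y_j\to+\infty$ for which the spaces
$$E(x)=\lim T(x,x_j)P\subset C_-,\qquad F(x)=\lim T(x,y_j)Q\subset C_+$$
exist for all $x$. They are transported by $T$ and holomorphic in $w$. Using \eqref{angle} again, we see that the following objects are holomorphic and uniformly bounded:
\begin{itemize}
\item the matrix $Z(x):P\to Q$ whose graph is $E(x)$;
\item the projection $\Pi(x)$ onto $F(x)$ along $E(x)$;
\item the function $d=\det(1-W(x,y)Z(x))$ and its inverse, for $y\geq x+1$.
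\end{itemize}
By Cauchy's estimates, their $w$-derivatives are bounded too.

\medskip\noindent\emph{Step 2: the spectral measure.}
Consider the nondegenerate Hermitian form
$$[v,\tilde v]=\sum_{j=0}^{2m}(-1)^{m+j}v_j\overline{\tilde v_{2m-j}} .$$
It vanishes on $P$, and $[v,v]=|v_m|^2$ on $Q$. If $v,\tilde v$ are the jets of $u,\tilde u$, then
\begin{equation}\label{lag}
[v,\tilde v]'=i\big(\omega(D)u\cdot\overline{\tilde u}-u\cdot\overline{\omega(D)\tilde u}\big).
\end{equation}
For a solution this gives $[v,v]'=-2\Im z\,\rho|u|^2$. Let $\Im z>0$. Integrating and using Fatou's lemma, we find that solutions in $E$ are square integrable near $-\infty$, and those in $F$ near $+\infty$. So, for compactly supported $g\in L^2$, the function $G(z)g$ is the solution of $\omega(D)u-z\rho u=g$ whose jet lies in $E$ to the left of the support of $g$ and in $F$ to the right. It extends continuously to $z=\tau>0$.

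For $z=\tau$, the matrix $T$ preserves the form. Hence $E\subset E^\perp$ and $F^\perp\subset F$, as is the case for $P$ and $Q$. There is a unique $\zeta(x)\in Q\cap E(x)^\perp$ with $\zeta_m=1$. Its last $m$ components are, up to sign, conjugates of entries of $Z(x)$. The vector $\psi=\Pi\zeta$ spans the line $F\cap E^\perp$, and $[\psi,\psi]=[\zeta,\zeta]=1$. Therefore
$$T(y,x)\psi(x)=c(y,x)\psi(y),\qquad|c(y,x)|=1 .$$
Let $\phi$ be the solution with jet $v_\phi(x)=T(x,0)\psi(0)$. Then
\begin{equation}\label{pp}
\phi(y)\overline{\phi(x)}=c(y,x)\,\psi_0(y)\overline{\psi_0(x)},
\end{equation}
and $\psi$ is bounded in $C^1(I)$ as a function of $\tau$.

Let $v$ be the jet of $u=G(\tau+i0)g$. To the left of the support of $g$ we have $[v,v]=[v,v_\phi]=0$. To the right, $v\in\alpha v_\phi+F^\perp$ for some $\alpha$, so that $[v,v]=|\alpha|^2$ and $[v,v_\phi]=\alpha$. Integrating \eqref{lag} gives $\alpha=i\int g\bar\phi$ and $|\alpha|^2=2\Im\langle u,g\rangle$. By Stone's formula, the kernel of $\chi(\cL)\rho^{-1}$ is $\frac1{2\pi}\int\chi(\tau)\phi(x)\overline{\phi(y)}\,d\tau$. For bounded $r$, the factor $c=[T\psi(x),\psi(y)]$ is bounded in $C^1(I)$, and we take $\Phi=0$.

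\medskip\noindent\emph{Step 3: the phase.}
Let $y=x+r$ with $r\ge1$. At each point we use the basis
$$(e_j+Ze_j)_{j<m},\quad\zeta,\quad(e_j)_{j>m} .$$
It has determinant $1$ and is adapted to the flag $E\subset E^\perp\subset\C^n$. In these bases $T(y,x)$ is block triangular, with diagonal blocks $A_1$, $c$, $A_2$, where
$$A_1=T_{PP}+T_{PQ}Z(x)=T_{PP}(1-W(x,y)Z(x)).$$
The pairing between the first and the last $m$ basis vectors is nondegenerate and independent of $Z$. Since $T$ preserves the form, $\det A_1\,\overline{\det A_2}=1$. With $\det T=1$, we obtain
\begin{equation}\label{c}
c=\frac{\overline{\det A_1}}{\det A_1}=\frac{\bar d}{d}\cdot\frac{\overline{\Delta(-i\tau)}}{\Delta(-i\tau)},\qquad\text{where }\Delta(w)=\det T_{PP}.
\end{equation}
The function $\Delta$ is entire and $\Delta(0)=1$. Rescaling $v_j$ by $|w|^{-j/n}$ does not change $\Delta$, so Gronwall's lemma gives $\log|\Delta(w)|\le Cr|w|^{1/n}$. By Lemma \ref{l1}, $\Delta$ has no zero in $\Omega$. (Such reality statements are classical in total positivity; see \cite{KLS} for the cubic string.) Hadamard's theorem now gives $\Delta(w)=\prod_j(1+w/s_j)$ with $s_j>0$. The last factor in \eqref{c} is thus $e^{i\Phi}$, where
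$$\Phi=2\sum_j\arctan\frac\tau{s_j},\qquad\Phi'=\sum_j\frac{2s_j}{s_j^2+\tau^2},\qquad\Phi''=-\sum_j\frac{4\tau s_j}{(s_j^2+\tau^2)^2}.$$
The other factors in \eqref{pp} and \eqref{c} are bounded in $C^1(I)$.

\medskip\noindent\emph{Step 4: counting the zeros.}
The upper bound on $\Delta(s)$ gives
\begin{equation}\label{count}
\#\{j:s_j\le s\}\lesssim rs^{1/n},\qquad s>0 ,
\end{equation}
and hence $|\Phi'|+|\Phi''|\lesssim r$.

For the lower bound, take $w=1$. The matrix of the differential system sends $e_j$ to $e_{j-1}$ for $j\geq1$, and $e_0$ to $(-1)^{m-1}\rho e_{n-1}$. The induced system on $\bigwedge^m\C^n$ therefore has entries $0$, $1$ and $\rho$ in the standard basis. It has a cycle of length $n$ through $e_0\wedge\dots\wedge e_{m-1}$. Indeed, move the index $0$ to $n-1$, lower each of $1,\dots,m-1$ by one, and then lower $n-1$ to $m-1$. Keeping only the repetitions of this cycle in the Dyson series, we get
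$$\Delta(1)\ge\sum_{k\ge0}\frac{(r^n/\kappa)^k}{(nk)!}.$$
So $\sum_j\log(1+1/s_j)\gtrsim r$ for $r\ge r_0$. By \eqref{count}, the $s_j$ outside $[1/M,M]$ contribute at most $Cr(M^{-1/n}\log M+M^{1/n-1})$ to this sum. For a large fixed $M$, the number of $s_j$ in $[1/M,M]$ is therefore $\gtrsim r$. Hence $\Phi'\gtrsim r$ and $-\Phi''\gtrsim r$. Exchanging $x$ and $y$ conjugates \eqref{pp}, and the proof is complete.\qed

\subsection{Proof of Proposition \ref{p2} for low contrast}

Let $\beta\ge2$ and $\rho=1+V$, with $V$ compactly supported and $\|V\|_\infty\le\e$. For $\tau\in I$ we set $k=\tau^{1/\beta}$, and a dot denotes $\partial_\tau$. Define convolution kernels $K$, $K_1$ by the real symbols
$$\hat K(\xi)=\frac{\tau(\xi-k)}{\omega(\xi)-\tau}>0,\qquad\hat K_1(\xi)=\hat K(\xi)\,\frac{\hat K(\xi)-\hat K(k)}{\xi-k}.$$
These are smooth for $\xi\ne0$ and have order at most $-1$ at infinity. Near $0$ they are analytic functions of $(\xi,\omega(\xi),\tau)$. Hence $K$, $K_1$ and their first two $\tau$-derivatives are bounded by a multiple of
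$$h(x)=|x|^{-1/2}\langle x\rangle^{-5/2}.$$
If $\beta>2$, then $K=O(|x|^{-1-\beta})$ at infinity. If $\beta=2$, the leading singularity of $\hat K$ is a multiple of $\xi|\xi|$, and $K=c_\tau x^{-3}+O(x^{-4})$. With $c_\tau=0$ for $\beta>2$, we have in both cases
\begin{equation}\label{tail}
\int x^2\,|K(x)-c_\tau x^{-3}\mathbf 1_{|x|>1}|\,dx\lesssim1 .
\end{equation}

\medskip\noindent\emph{Step 1: the generalized eigenfunction.}
Let $R^\pm=(\omega(D)-\tau\mp i0)^{-1}$. Their kernels are continuous, and they are smooth in $\tau$ locally uniformly in $x$, as one sees by localizing near the pole $\xi=k$. Moreover,
$$\tau R^+g(x)=i\int_{-\infty}^xe^{ik(x-y)}(K*g)(y)\,dy .$$
Suppose that $\phi=\alpha e^{ikx}+\tau R^+(V\phi)$, and put $g=V\phi$. Then $\phi$ is bounded, $|\phi|\to|\alpha|$ at $-\infty$, and
\begin{equation}\label{first}
(D-k)\phi=K*g,\qquad K*\phi=\hat K(k)\phi+K_1*g .
\end{equation}
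Since $\hat K$ is real, the function
$$J_K(f,g)(x)=\iint_{x'<x<y'}\big(K(x'-y')\bar f(x')g(y')-K(y'-x')\bar f(y')g(x')\big)\,dx'dy'$$
is the primitive of $\bar f\,(K*g)-\overline{K*f}\,g$ which vanishes at $-\infty$. The same holds for $K_1$. As $\bar\phi g$ is real, \eqref{first} gives
$$(|\phi|^2)'=-2\Im(\bar\phi\,K*g)=\Im\big(J_{K_1}(g,g)-2J_K(\phi,g)\big)' .$$
We integrate and obtain the flux identity
\begin{equation}\label{flux}
|\phi(x)|^2=|\alpha|^2+\Im\iint_{x'<x<y'}M(x',y')\,\overline{\phi(x')}\phi(y')\,dx'dy',
\end{equation}
where $M$ is built from $K$, $K_1$ and $V$, and $|M|+|\dot M|\lesssim\e h(x'-y')$.

Since $\int|x|h(x)\,dx<\infty$, the integral in \eqref{flux} is $O(\e\|\phi\|_\infty^2)$. For small $\e$, the choice $\alpha=0$ thus forces $\phi=0$. Let $J$ be a compact interval containing the support of $V$. By the Fredholm alternative, $1-\tau R^+V$ is invertible on $L^2(J)$. So for $\alpha=1$ there is a unique solution $\phi$. It is smooth in $\tau$, locally uniformly in $x$, and \eqref{flux} gives $\frac12\le|\phi|\le2$. On $L^2(J)$, the resolvent identity yields
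$$G(\tau+i0)-G(\tau-i0)=(1-\tau R^+V)^{-1}(R^+-R^-)(1-\tau VR^-)^{-1}.$$
The kernel of $R^+-R^-$ is $ie^{ik(x-y)}/\omega'(k)$. The spectral density is therefore
$$\frac{\phi(x)\overline{\phi(y)}}{2\pi\omega'(k)} .$$

\medskip\noindent\emph{Step 2: one derivative in $\tau$.}
Let $p=D\phi/\phi$ be the local wave number. By \eqref{first},
$$p(x)=k+\int K(x-y)e(x,y)\,dy,\qquad e(x,y)=V(y)\frac{\phi(y)}{\phi(x)}=V(y)\,e^{i\int_x^yp}.$$
Here $|e|\le4\e$. Differentiating, we find $\dot p=p_0+\mathcal T\dot p$, where
$$p_0(x)=\dot k+\int\dot K(x-y)e(x,y)\,dy,\qquad\mathcal Tf(x)=i\int K(x-y)e(x,y)\Big(\int_x^yf\Big)dy .$$
The operator $\mathcal T$ acts on $L^\infty(J)$ with norm $O(\e)$, uniformly in $J$. As $J$ may be arbitrarily large,
\begin{equation}\label{pdot}
\|\dot p-\dot k\|_{L^\infty(\R)}\lesssim\e .
\end{equation}
So the argument of $\overline{\phi(x')}\phi(y')$ has $\tau$-derivative $O(|x'-y'|)$. Let $\delta$ be the uniform distance between the functions $|\phi|$ at two energies $\tau$, $\tau'$. Then \eqref{flux} gives
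$$\delta\lesssim\e\delta+\int|x|h(x)\min(1,|\tau-\tau'|\langle x\rangle)\,dx\lesssim\e\delta+|\tau-\tau'|^{3/4}.$$
Thus $|\phi(x)|$ is bounded in $C^{3/4}(I)$, uniformly in $x$. This settles the case $r<1$.

\medskip\noindent\emph{Step 3: concavity.}
Fix two points $x_1,x_2$ at distance $r\ge1$, and enlarge $J$ so that it contains them. We now consider functions on $J$ and extend them by zero. For $\beta=2$ the formula for $\ddot p$ has a logarithmic tail, so we truncate before differentiating.

Let $\mathcal T_r$ be defined as $\mathcal T$, with the integral restricted to $|x-y|<r$, and let $Y=(1-\mathcal T_r)^{-1}p_0$. Since $\|\mathcal T-\mathcal T_r\|\lesssim1/r$, we have on $J$
\begin{equation}\label{Y}
|Y-\dot k|\lesssim\e,\qquad|Y-\dot p|\lesssim1/r .
\end{equation}
Differentiate $Y=p_0+\mathcal T_rY$, using $\dot e=ie\int_x^y\dot p$. By \eqref{tail}, \eqref{pdot} and \eqref{Y}, uniformly on $J$,
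\begin{equation}\label{Ydot}
\dot Y=\ddot k+\mathcal T_r\dot Y-c_\tau\phi^{-1}\,\mathcal C(V\phi)+O(\e),
\end{equation}
where
$$\mathcal Cf(x)=\int_{1<|x-y|<r}\frac{\big(\int_x^y\dot p\big)\big(\int_x^yY\big)}{(x-y)^3}\,f(y)\,dy .$$
This is a truncation of Calder\'on's second commutator. By the theorem of Coifman and Meyer \cite{CM}, its norm on $L^2(\R)$ is at most $C\|\dot p\|_\infty\|Y\|_\infty$, uniformly in the truncation.

Let $\|f\|_{[r]}$ be the supremum of the quadratic means of $f$ over intervals of length $r$. The kernel of $\mathcal C$ is supported in $|x-y|\le r$, so $\|\mathcal C(V\phi)\|_{[r]}\lesssim\|V\phi\|_\infty\lesssim\e$. Moreover,
$$|\mathcal T_rf(x)|\lesssim\e\int|y|h(y)\int_0^1|f(x+\theta y)|\,d\theta\,dy,$$
so that $\mathcal T_r$ has norm $O(\e)$ for $\|\cdot\|_{[r]}$. From \eqref{Ydot} we conclude that $\|\dot Y-\ddot k\mathbf 1_J\|_{[r]}\lesssim\e$.

Finally, let $\Phi$ be a primitive in $\tau$ of $\Re\int_{x_2}^{x_1}Y$. Then
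$$\Phi'=(x_1-x_2)(\dot k+O(\e)),\qquad\Phi''=(x_1-x_2)(\ddot k+O(\e)),$$
and neither $\dot k$ nor $\ddot k$ vanishes on $I$. The argument of $\phi(x_1)\overline{\phi(x_2)}$ is $\Re\int_{x_2}^{x_1}p$. By \eqref{Y}, it differs from $\Phi$ by a function with bounded $\tau$-derivative. Together with Step 2, this proves the proposition for small $\e$.\qed

\section{Application to generalized Benjamin--Ono and KdV equations}\label{s3}

Consider the quintic equations
\begin{equation}\label{nl}
\rho(x)\partial_tu+\partial_x|D|^{\beta-1}u=\pm\partial_x(u^5),\qquad\beta\in\{2,3\}.
\end{equation}
For $\rho=1$, the case $\beta=2$ is the equation studied in \cite{BP}, and $\beta=3$ is the mass-critical KdV equation. Our estimates allow us to run the contraction scheme of Kenig, Ponce and Vega \cite{KPV93}.

\begin{theorem}\label{t3}
Let $\rho$ be $\kappa$-admissible. Assume either that $\beta=2$, $\kappa\le\kappa_0(2)$ and $s=\frac12$, or that $\beta=3$, $\kappa$ is arbitrary and $s=0$. If $\|f\|_{H^s}$ is small enough, then \eqref{nl} has a global solution $u\in C(\R;H^s)$ with $u(0)=f$. It is unique in a small ball of the space $X$ defined below, and it is a Lipschitz function of $f$. Moreover, $S_\rho(-t)u(t)$ converges in $H^s$ as $t\to\pm\infty$.
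\end{theorem}

\begin{proof}
For $\beta=3$, let $X=L^5_xL^{10}_t$ and $\|F\|_N=\|F\|_{L^1_xL^2_t}$. For $\beta=2$, let
\begin{align*}
\|u\|_X&=\|u\|_{L^5_xL^{10}_t}+\|u\|_{L^4_xL^\infty_t}+\|u\|_{L^8_xL^\infty_t}+\|\partial_xu\|_{L^\infty_xL^2_t+L^2_{t,x}},\\
\|F\|_N&=\|F\|_{L^1_xL^2_t}+\|\partial_xF\|_{L^1_xL^2_t}\simeq\|(1+\partial_x)F\|_{L^1_xL^2_t}.
\end{align*}
Interpolating \eqref{smooth} with $a=0$ and \eqref{max} with $p=4$, we get
$$\|S_\rho(t)f\|_{L^5_xL^{10}_t}\lesssim\|\Lambda^{(1-\sigma)/5}f\|_2 .$$
Together with \eqref{max} and the case $A=D$ of \eqref{smooth}, this gives $\|S_\rho(t)f\|_X\lesssim\|f\|_{H^s}$.

Let $g=\int S_\rho(-t)\rho^{-1}\partial_xF\,dt$. The dual forms of \eqref{smooth} read
$$\|\Lambda^{\sigma-1}g\|_2\lesssim\|F\|_{L^1_xL^2_t},\qquad\|\Lambda^\sigma g\|_2\lesssim\|\partial_xF\|_{L^1_xL^2_t}.$$
In both cases we obtain
\begin{equation}\label{dual}
\|g\|_{H^s}\lesssim\|F\|_N .
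\end{equation}
Let $\mathcal DF=\int_0^tS_\rho(t-t')\rho^{-1}\partial_xF\,dt'$. The Christ--Kiselev lemma for reversed norms \cite[Appendix B]{BP} states that an operator bounded from $L^1_xL^2_t$ to $L^p_xL^q_t$, with $\min(p,q)>2$, remains bounded when its kernel is restricted to $t'<t$. We apply it after a spectral truncation, which makes the kernels bounded. It controls all the norms of $\mathcal DF$ in $X$ which carry no derivative.

For the remaining norm, with $\beta=2$, we write
$$\partial_xG\partial_x\hat F=\partial_x(G-G_0)\,\partial_x\hat F+\partial_xG_0\partial_x\hat F$$
and argue as for \eqref{inh}. By Proposition \ref{p1}, the first term contributes to $L^\infty_xL^2_t$. The second contributes to $L^2_{t,x}$, because $\partial_xG_0\partial_x$ is uniformly bounded on $L^2$ and $\|F\|_{L^2_{t,x}}\lesssim\|F\|_N$. Hence $\|\mathcal DF\|_X\lesssim\|F\|_N$.

H\"older's inequality gives $\|u_1\cdots u_5\|_N\lesssim\prod\|u_j\|_X$. So $u\mapsto S_\rho(t)f\pm\mathcal D(u^5)$ is a contraction on a small ball of $X$. Continuity and scattering follow from \eqref{dual}, applied to time truncations of $u^5$, and dominated convergence.
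\end{proof}

\appendix
\section{Periodic media without Strichartz estimates}\label{aA}

\begin{theorem}\label{t4}
In each of the following cases there is a smooth positive periodic $\rho$ for which \eqref{str} fails for every $4\le p<\infty$:
\begin{enumerate}
\item[(a)] $\omega$ is even;
\item[(b)] $\omega$ is odd and $1<\beta<2$;
\item[(c)] $\omega$ is odd and $\beta$ is not an odd integer.
\end{enumerate}
In cases (a) and (b), $\rho$ may be taken arbitrarily close to $1$. In case (a), \eqref{smooth} fails as well.
\end{theorem}

Let $\rho$ be $2\pi$-periodic. The Floquet decomposition reduces $\cL$ to the operators $\cL_k=\rho^{-1}\omega(D+k)$ on the circle. They have compact resolvent, and for $0<k<1$ they are invertible and analytic in $k$.

\begin{lemma}\label{l2}
Let $\tau(k)$ be a simple eigenvalue of $\cL_k$ near $k_0\in(0,1)$. If $\tau'(k_0)=0$, then \eqref{smooth} fails. If $\tau''(k_0)=0$, then \eqref{str} fails. When $\omega$ is odd, all eigenvalues of $\cL_k$ are simple.
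\end{lemma}

\begin{proof}
Let $u_k$ be an analytic family of eigenfunctions and $f=\int_{|k-k_0|<\delta}e^{ikx}u_k(x)\,dk$, so that $\|f\|_2\simeq\delta^{1/2}$. Take $x$ in a periodic open set on which $|u_{k_0}|\gtrsim1$. Then $|\Lambda^\gamma S_\rho(t)f(x)|\gtrsim\delta$ as long as $|x-\tau'(k_0)t|\le c/\delta$ and $|t|\le c\delta^{-2}$. The same holds after applying $A$, with $A(D+k)u_k$ in place of $u_k$. If $\tau'(k_0)=0$, the left side of \eqref{smooth} is thus $\gtrsim1$. If $\tau''(k_0)=0$, the lower bound persists for $|t|\le c\delta^{-3}$. The left side of \eqref{str} is then $\gtrsim\delta^{1-1/q-3/p}=\delta^{1/2-1/p}$.

Let $\omega$ be odd and fix $\tau\in\R$. List the eigenvalues $\mu_j(k)$, $j\in\Z$, of $\omega(D+k)-\tau\rho$ in nondecreasing order, so that $|\mu_j(k)-\omega(j+k)|\le|\tau|\|\rho\|_\infty$. This labelling is unique, because the unperturbed gaps tend to infinity. So $\mu_j$ is continuous and $\mu_j(k+1)=\mu_{j+1}(k)$. For $k\notin\Z$, each analytic branch has derivative $\langle\omega'(D+k)u,u\rangle>0$, where $u$ is a unit eigenfunction. Hence $\mu_j(k)<\mu_{j+1}(k)$, and the kernel has dimension at most one.
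\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
(a) Let $\rho=1+2\e\cos x$ with $\e>0$ small. In the Fourier basis, $\omega(D+k)^{-1/2}\rho\,\omega(D+k)^{-1/2}$ is a compact Jacobi matrix with positive coefficients. By Perron--Frobenius, the lowest eigenvalue $\tau(k)$ of $\cL_k$ is simple for $0<k<1$. By symmetry, $\tau'(\frac12)=0$. For small $\e$, both $\tau'(\frac14)$ and $\tau''(\frac14)$ are positive. So $\tau''$ vanishes somewhere in $(\frac14,\frac12)$.

(b) Take the same $\rho$, and let $\tau(k)$ be the eigenvalue close to $\omega(k)$ for $\frac12\le k\le1$. Then $\tau''(\frac12)>0$. Near $k=1$, the only matrix entry which is not analytic is $\omega(k-1)$. So $\tau(k)=\Theta(k,\omega(k-1))$ with $\Theta$ analytic near $(1,0)$. The derivative $\partial_2\Theta(1,0)$ is a positive multiple of $|\hat u(-1)|^2$, where $u=1+O(\e)$ is the eigenfunction at $k=1$. The eigenvalue equation for the mode $-1$ reads
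$$\hat u(-1)+\e\hat u(0)+\e\hat u(-2)=0,$$
so $\hat u(-1)\ne0$. Since $\beta<2$, we have $\omega''(k-1)\to-\infty$ as $k\uparrow1$. Hence $\tau''(k)\to-\infty$, and $\tau''$ has a zero.

(c) We build a cavity out of point masses. For $h\in H^{-\beta/2}(\R/2\pi\Z)$, set
$$\mathcal Q_k(h)=\sum_{j\in\Z}\frac{|\hat h(j)|^2}{\omega(j+k)},\qquad\hat h(j)=\int e^{-ijx}h .$$
Given a finite positive measure $\mu$, let $\nu_1(k)\ge\nu_2(k)\ge\cdots$ be the positive eigenvalues of the form $f\mapsto\mathcal Q_k(f\mu)$ on $L^2(\mu)$. For $\mu=\rho\,dx$, the numbers $2\pi/\nu_l(k)$ are the positive eigenvalues of $\cL_k$. They are analytic on $(0,1)$ by Lemma \ref{l2}.

In general, the $\nu_l$ are the positive eigenvalues of $M^{1/2}\operatorname{sgn}(j+k)M^{1/2}$, where
$$M_{jj'}=\hat\mu(j-j')\,|\omega(j+k)\omega(j'+k)|^{-1/2}.$$
This matrix is continuous in Hilbert--Schmidt norm under weak convergence of $\mu$. It is therefore enough to find a measure for which some $1/\nu_l$ has second divided differences of both signs. A smooth positive density close to that measure will then have an inflection point.

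Since $\sigma\notin\Z$, there is an integer $d$ with $d-1<\sigma<d$. Let $X\subset H^{-\beta/2}$ be spanned by $\delta_0,\dots,\delta_0^{(d-1)}$, together with $\delta_\pi$ if $d$ is even. Its dimension is odd. The map $h\mapsto e^{-ix}\bar h$ preserves $X$ and changes the sign of $\mathcal Q_{1/2}$. So $\mathcal Q_{1/2}$ is degenerate on $X$. Also, $\mathcal Q_k$ is strictly decreasing in $k$. Hence, for $k$ slightly to the left and slightly to the right of $\frac12$, it is nondegenerate on $X$, with positive indices $n_->n_+$ respectively.

Let $Y$ be the space of polynomials $c(\eta)=\sum_{l=0}^Lc_le^{-il\eta}$ vanishing to order $d$ at $0$, with $|c|^2=\sum|c_l|^2$. Since $2d-\beta>-1$, the form
$$B(c)=\int_\R\frac{|c(\eta)|^2}{\omega(\eta)}\,d\eta$$
is well defined on $Y$. The periodization of $1/\omega$ is positive on $(0,\pi)$. For $L$ large we can concentrate $c$ near $\pi/2$, so the largest eigenvalue $\nu_*$ of $B$ is positive. We fix such an $L$.

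Take $\mu=\sum_{l=0}^L\delta_{l\e}$, adding $\delta_\pi$ if $d$ is even. The measures $f\mu$ form the direct sum of two spaces.
\begin{itemize}
\item The first is spanned by the divided differences of orders $0,\dots,d-1$ at $0$, and by $\delta_\pi$ if $d$ is even. As $\e\to0$, these converge strongly in $H^{-\beta/2}$ to a basis of $X$. Their weights are $o(\e^{-\sigma})$.
\item The second consists of the measures $h_c=\e^{-\sigma}\sum c_l\delta_{l\e}$, $c\in Y$. Since $\hat h_c(j)=\e^{-\sigma}c(\e j)$, they are bounded in $H^{-\beta/2}$ and tend weakly to $0$. By convergence of Riemann sums, $\mathcal Q_k(h_c)\to B(c)$.
\end{itemize}
In these coordinates, for every $\nu>0$,
$$\mathcal Q_k(f\mu)-\nu\e^{2\sigma}\|f\|_{L^2(\mu)}^2\ \longrightarrow\ \mathcal Q_k|_X\oplus\big(B(c)-\nu|c|^2\big).$$
We count positive indices, with $l=n_++1$. This shows that $\e^{2\sigma}/\nu_l(k)$ tends to $0$ slightly to the left of $\frac12$, and to $1/\nu_*$ slightly to the right. Choose two points on each side. For small $\e$, the two resulting second divided differences have opposite signs.
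\end{proof}

\section{A singular metric of scale invariant regularity}\label{aB}

We return to the Schr\"odinger equation and to the question raised in \cite[Appendix C]{BP}. The construction is a small amplitude version of the quasimodes of \cite{CS,CZ,BP}.

\begin{proposition}
There is a continuous function $a$ with $\frac12\le a\le2$, such that $a-1$ has compact support and belongs to $W^{s,1/s}$ for every $0<s<1$, and there are functions $\varphi_j\in C_0^\infty(0,1)$ such that
$$\frac{\|e^{it\partial_xa\partial_x}\varphi_j\|_{L^1(0,T;L^q(0,1))}}{\|\varphi_j\|_{H^\theta}}\to\infty$$
for all $T>0$, $2<q\le\infty$ and $0\le\theta<\frac12-\frac1q$.
\end{proposition}

So no Strichartz estimate improves on the Sobolev exponent. By Sobolev embedding, $L^2$ data gain no local regularity either.

\begin{proof}
Let $\gamma\in C_0^\infty(-3,3)$ be odd, nonnegative on $\R_+$ and equal to $1$ on $[\frac12,1]$. Set $g(x)=j^22^{-j}\gamma(2^{-j}x)$ and
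$$w_j=\cos x\;e^{-\int_0^xg\cos^2},\qquad\frac1{a_j}=1+g'\cos^2x-2g\sin2x-g^2\cos^4x .$$
A direct computation gives $a_jw_j''+w_j=0$, and hence $(\partial_xa_j\partial_x+1)w_j'=0$. Let $u_j=\chi(2^{-j}x)w_j'$, where $\chi\in C_0^\infty(-3,3)$ equals $1$ on $[-1,1]$. Then
$$\|u_j\|_2\gtrsim1,\qquad\|u_j\|_{H^1}\lesssim2^{j/2},\qquad\|(\partial_xa_j\partial_x+1)u_j\|_2\lesssim e^{-cj^2}.$$
With $N_j=2^{j^{3/2}}$ and $j_0$ large, define
$$a(x)=1+\sum_{j\ge j_0}(a_j-1)\big(N_j(x-2^{-j})\big).$$
The terms have disjoint supports and tend uniformly to $0$. The norms $\|a_j-1\|_{W^{1,1/s}}\lesssim j^22^{-j(1-s)}$ are summable, and the $\dot W^{s,1/s}$ seminorm is scale invariant. So $a$ has the required properties.

Let $\varphi_j$ be $u_j(N_j(x-2^{-j}))$, normalized in $L^2$. Since $N_j^2e^{-cj^2}\to0$, Duhamel's formula shows that its evolution equals $e^{-itN_j^2}\varphi_j+o(1)$ in $L^2$, uniformly on $[0,T]$. The support of $\varphi_j$ has length $O(2^j/N_j)$. By H\"older's inequality, the numerator is $\gtrsim T(2^{-j}N_j)^{1/2-1/q}$. The denominator is $O((2^{j/2}N_j)^\theta)$. As $2^j=N_j^{o(1)}$, the ratio tends to infinity.
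\end{proof}

\end{document}
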